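\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\La}{\Delta}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Classification of singular solutions]{Classification of singular solutions of the fast diffusion equation in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous nonnegative solutions of $u_t=\Delta u^m$, $0<m<1$, in $\Omega\times(0,T)$, for every domain $\Omega\subset\R^n$ and every locally bounded initial value $u_0$. No condition is imposed at $\partial\Omega$ or at infinity. The solutions are in one-to-one correspondence with the nondecreasing, left-continuous paths $t\mapsto f(t)$ of nonnegative solutions of the elliptic equation
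$$
\Delta f=f^{1/m}-u_0\quad\mbox{in }\Omega .
$$
We then show that every solution is a limit of solutions with finite measure data in two cases: when $\Omega$ is a bounded $C^2$ domain, and when $0<m\le\frac{n-2}{n}$ and $\Omega$ is the complement of a compact set of zero Newtonian capacity. The second case rests on a corresponding theorem for $\Delta h=h^{1/m}$, which we also prove. Finally we determine the limit of $t^{-1/(1-m)}u$ as $t\to\infty$ under a growth condition on the path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the fast diffusion equation
\begin{equation}\label{fde}
u_t=\La u^m,\qquad 0<m<1,
\end{equation}
in $\Omega\times(0,T)$, where $\Omega$ is an arbitrary domain of $\R^n$ and $u$ may behave in any way at $\p\Omega$ and at infinity. The main example is the complement of a closed set on which $u$ blows up. We refer to \cite{DK}, \cite{V} for the physical background and the general theory. For $n\ge3$ and $m=\frac{n-2}{n+2}$, equation \eqref{fde} is, up to a constant factor in time, the Yamabe flow of the metric $u^{4/(n+2)}dx^2$.

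M.A. Herrero and M. Pierre \cite{HP} showed that the Cauchy problem in $\R^n$ is well posed with no growth condition. In the subcritical range $m<\frac{n-2}{n}$, K.M. Hui and S. Kim \cite{HK} constructed solutions which are singular at the origin for all time. They proved uniqueness, and in part of the range of singularities convergence to a self-similar profile, for solutions trapped between two self-similar solutions. Point singularities are studied further in \cite{H}, \cite{HKj}, \cite{HPa}, \cite{TY}. General closed singular sets were treated by E. Chasseigne and J.L. V\'azquez \cite{CV} for $m>\frac{n-2}{n}$. Their theory includes the solutions that are infinite on the whole boundary of an arbitrary open set, and they point out that it fails in several respects for smaller $m$. On manifolds, G. Grillo, K. Ishige, M. Muratori and F. Punzo \cite{GIM}, \cite{GMP} related uniqueness for \eqref{fde} to the absence of nontrivial solutions of
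\begin{equation}\label{hom}
\La h=h^p,\qquad h\ge0,\qquad p=1/m .
\end{equation}
M.B. Schulz \cite{S1}, \cite{S2} constructed Yamabe flows which become singular instantly on the boundary of a ball or along a submanifold of large dimension.

These works single out particular solutions, or give conditions under which there is only one. In general there are infinitely many, and we ask for a description of all of them. For the elliptic equation \eqref{hom} in a smooth bounded domain this question was settled by E.B. Dynkin, S.E. Kuznetsov, B. Mselati, M. Marcus and L. V\'eron \cite{DyK}, \cite{Ms}, \cite{Dy}, \cite{MV1}, \cite{MV2}, \cite{Ma}. For linear parabolic equations M. Murata \cite{Mu} described the nonnegative solutions through the elliptic Martin boundary, under a spectral hypothesis on the domain. To our knowledge no such classification was known for \eqref{fde}, even in a ball. We will give one for every $m\in(0,1)$ and every domain.

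Let $0\le u_0\in L^\infty_{\loc}(\Omega)$ and $0<T\le\infty$, and consider the problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
u_t&=\La u^m&&\mbox{in }\Omega\times(0,T),\\
u(\cdot,0)&=u_0&&\mbox{in }\Omega .
\end{aligned}\right.
\end{equation}
The class of solutions is specified at the end of this section. Put
$$
p=\frac1m,\qquad q=\frac1{1-m},\qquad W(x,t)=\int_0^tu^m(x,s)\,ds .
$$
Let $\cE(u_0)$ be the set of nonnegative solutions of
\begin{equation}\label{res}
\La f=f^p-u_0\quad\mbox{in }\Omega .
\end{equation}
A \emph{path} in $\cE(u_0)$ is a map $f:(0,T)\to\cE(u_0)$ such that $t\mapsto f(t)(x)$ is nondecreasing and left-continuous for every $x$. Let $\{D_j\}$ be an exhaustion of $\Omega$, and let $P_j\vp$ be the solution of $\La f=f^p-u_0$ in $D_j$ which equals $\vp$ on $\p D_j$. Our main result is the following.

\begin{thm}[Classification]\label{thm-main}
Let $0<m<1$, let $\Omega\subset\R^n$ be any domain, and let $0\le u_0\in L^\infty_{\loc}(\Omega)$.
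\begin{enumerate}[(a)]
\item For every solution $u$ of \eqref{cauchy} and every $t\in(0,T)$, the limit
\begin{equation}\label{trace}
f(t)=\lim_{j\to\infty}P_jW(\cdot,t)
\end{equation}
exists locally uniformly in $\Omega$ and does not depend on the exhaustion. We call $f$ the \emph{trace} of $u$.
\item The map $u\mapsto f$ is a bijection from the set of all solutions of \eqref{cauchy} onto the set of all paths in $\cE(u_0)$.
\item Let $u$, $\tilde u$ be solutions with initial values $u_0\le\tilde u_0$ and traces $f$, $\tilde f$. Then $W\le\widetilde W$ in $\Omega\times(0,T)$ if and only if $f(t)\le\tilde f(t)$ for all $t$.
\end{enumerate}
\end{thm}

The initial value can be removed from the elliptic equation. For $f\in\cE(u_0)$ let $\pi f$ be the largest solution of \eqref{hom} in $\Omega$ which lies below $f$. Let $f_*$ be the smallest element of $\cE(u_0)$, and let $h_*=\pi f_*$.

\begin{thm}[Reduction to the homogeneous equation]\label{thm-hom}
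The map $\pi$ is an order isomorphism from $\cE(u_0)$ onto $\{h\in\cE(0):h\ge h_*\}$. Hence the solutions of \eqref{cauchy} are in one-to-one correspondence with the paths $h=\pi f$ in $\cE(0)$ which satisfy $h(t)\ge h_*$ for all $t$. If $\Omega$ has a Green function $G$ and $Gu_0$ is finite, then $h_*=0$.
\end{thm}

\begin{remark}\rm
One should think of $h(t)$ as the boundary value of $W(\cdot,t)$, and of $h_*$ as the singularity forced by the initial value.
\begin{enumerate}[(i)]
\item If $\Omega=(0,1)$ and $u_0$ is bounded, a path is a pair of nondecreasing, left-continuous functions with values in $[0,\infty]$. While they are finite, their derivatives are the boundary values of $u^m$.
\item If $\Omega$ is a bounded $C^2$ domain, the elements of $\cE(0)$ are classified by their precise boundary traces \cite{MV1}, \cite{MV2}, \cite{Ma}. So a solution of \eqref{cauchy} is determined by $u_0$ and a monotone family of such traces. This covers every conformally hyperbolic Yamabe flow, complete or not.
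\item If $\Omega=\R^n\setminus K$ with $K$ compact, then $\cE(0)=\{0\}$ exactly when the Bessel capacity $C_{2,q}(K)$ vanishes \cite{BP}. This is the case for $K=\{0\}$ and $m\le\frac{n-2}{n}$, so the trapped solution of \cite{HK} is the only solution with its initial value. For a compact submanifold of dimension $d>n-2q$ the set $\cE(0)$ is infinite.
\end{enumerate}
\end{remark}

We next describe the solutions in terms of measures, in the following two cases:
\begin{enumerate}[(A)]
\item $n\ge2$, $0<m<1$, and $\Omega$ is a bounded $C^2$ domain;
\item $n\ge3$, $0<m\le\frac{n-2}{n}$, and $\Omega=\R^n\setminus K$, where $K$ is a compact set of zero Newtonian capacity.
\end{enumerate}
Case (B) includes all compact submanifolds of codimension at least two. Let $\cK$ be the Poisson kernel in case (A) and the Newtonian kernel in case (B). Let $\nu\ge0$ be a finite measure on $\p\Omega\times[0,T)$. We say that a solution has \emph{boundary measure} $\nu$ if
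\begin{equation}\label{measure}
W(x,t)=\int_{\p\Omega\times[0,t)}\cK(x,y)\,d\nu(y,s)+Gu_0(x)-G\big(u(\cdot,t)\big)(x)
\end{equation}
in $\Omega\times(0,T)$, all terms being finite. This is the weak form of the boundary condition $u^m=\nu$ in case (A), and of the equation $u_t-\La u^m=\nu$ in $\R^n$ in case (B).

\begin{thm}[Approximation by measure data]\label{thm-measure}
Assume (A) or (B), and let $u$ be any solution of \eqref{cauchy}. Then there are solutions $u_k$ with initial values $u_0\chi_{D_k}$ and finite boundary measures $\nu_k$ such that $u_k\to u$ locally uniformly in $\Omega\times(0,T)$ and $W_k$ increases to $W$.
\end{thm}

The elliptic counterpart of this statement is the theorem of Mselati, Dynkin and Marcus in case (A). In case (B) we prove it in Proposition \ref{prop-polar}, starting from the case of the maximal solution, which is due to Marcus and V\'eron \cite{MV3}.

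The trace also governs the behavior for large time. For $\tau>0$ let $P_j^\tau\vp$ be the solution of
\begin{equation}\label{restau}
\La f=(f/\tau)^p-u_0
\end{equation}
in $D_j$ which equals $\vp$ on $\p D_j$. For $f\in\cE(u_0)$ put $R_\tau f=\lim_jP_j^\tau f$, which is a monotone limit.

\begin{thm}[Large time behavior]\label{thm-large}
Let $\Omega$ be any domain, and let $u$ be a solution of \eqref{cauchy} with $T=\infty$ and trace $f$. Suppose that $f(t)\le\Lambda(t)f(s)$ for some $s>0$ and all $t\ge s$, where $1\le\Lambda(t)=o(t^q)$ as $t\to\infty$. Then
$$
\lim_{t\to\infty}t^{-q}u(\cdot,t)=q^{-q}h_\infty^p,\qquad\mbox{where}\quad h_\infty=\lim_{\tau\to\infty}\tau^{-q}R_\tau f(s)\in\cE(0).
$$
Both limits are locally uniform in $\Omega$.
\end{thm}

Integration in time is a classical device for \eqref{fde}, see \cite{HP}, \cite{GMP}. The use of Dirichlet problems on an exhaustion to define a trace, and the use of convexity to compare solutions with infinite boundary values, come from the elliptic theory \cite{Dy}, \cite{MV1}, \cite{MV2}. The difficulty here is that $W$ is bounded below in terms of \eqref{restau} with small $\tau$, and above in terms of \eqref{restau} with large $\tau$. Near a strong singularity the two bounds differ by a large factor. Lemma \ref{lem-key} shows that all values of $\tau$ nevertheless carry the same boundary information. Lemma \ref{lem-unique} then turns the gap between the two bounds into a barrier that tends to zero.

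We will use the following definitions and notation.
\begin{itemize}
\item A domain is a nonempty connected open set. An exhaustion of $\Omega$ is a sequence of bounded smooth domains with $\overline D_j\subset D_{j+1}$ and $\bigcup_jD_j=\Omega$.
\item A solution of \eqref{cauchy} is a continuous function $u\ge0$ on $\Omega\times(0,T)$ which is bounded on $D_j\times(0,T')$ for all $j$ and $T'<T$, satisfies \eqref{fde} in the sense of distributions, and converges to $u_0$ in the sense of distributions as $t\to0$.
\item Solutions, subsolutions and supersolutions of elliptic equations are nonnegative and continuous, and are understood in the sense of distributions.
\item We write $W(t)$ for $W(\cdot,t)$, and $G\mu$ for the Green potential of a function or measure $\mu$. Note that $(q-1)p=q=p/(p-1)$.
\end{itemize}

Section \ref{sec-ell} contains the elliptic estimates and the part of Theorem \ref{thm-hom} that concerns $\pi$. Theorem \ref{thm-main} is proved in section \ref{sec-class}, and Theorems \ref{thm-measure} and \ref{thm-large} in section \ref{sec-asym}.

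\section{Elliptic problem for the traces}\label{sec-ell}

We first recall some standard facts on \eqref{restau}. The comparison principle holds in bounded domains, and the Dirichlet problem in $D_j$ has a unique solution for continuous data $\vp\ge0$. Solutions belong to $W^{2,r}_{\loc}$ for all $r<\infty$, and in a domain they are either positive or identically zero. For a suitable $C_0=C_0(n,p)$ the Keller--Osserman barrier
\begin{equation}\label{KO}
b(x)=\Big(\frac{C_0r}{r^2-|x-x_0|^2}\Big)^{\frac2{p-1}}
\end{equation}
satisfies $\La b\le b^p$ in $B_r(x_0)$. Hence $\tau^qb+\tau\|u_0\|^m_{L^\infty(B_r(x_0))}$ is a supersolution of \eqref{restau}, and solutions are locally bounded independently of their boundary values. So every sequence $P_j^\tau\vp_j$ has a subsequence converging locally uniformly to a solution in $\Omega$, and the same holds for every sequence of solutions in $\Omega$.

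If $\vp$ is a subsolution in $\Omega$, then $P_j^\tau\vp$ increases to the smallest solution above $\vp$. This solution lies below every supersolution above $\vp$. Likewise, if $\vp$ is a supersolution, then $P_j^\tau\vp$ decreases to the largest solution below $\vp$, which lies above every subsolution below $\vp$. In particular $f_*$, $\pi f$ and $R_\tau f$ are well defined.

If $g$ solves \eqref{restau} and $\ld\ge1$, then $\ld^qg$ is a supersolution for the parameter $\ld\tau$. Therefore
\begin{equation}\label{scale}
P_j^\tau\vp\le P_j^{\ld\tau}\vp\le P_j^{\ld\tau}(\ld^q\vp)\le\ld^qP_j^\tau\vp\qquad\forall\ld\ge1 .
\end{equation}
It follows that
\begin{equation}\label{scale2}
P_j^\tau(\ld\vp)\le\ld P_j^\tau\vp\quad\mbox{and}\quad R_\tau f\le R_{\ld\tau}f\le\ld^qR_\tau f\qquad\forall\ld\ge1 .
\end{equation}
We will also use the convexity inequality
\begin{equation}\label{convex}
(a+c)^p-a^p\le(a'+c)^p-(a')^p\qquad\mbox{for }0\le a\le a',\ c\ge0 .
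\end{equation}

The next lemma is the main estimate of this section. Its constants depend neither on the domain nor on the data.

\begin{lemma}\label{lem-key}
Let $0\le\vp\le\psi$ be continuous on $\p D_j$, and put $d_\tau=P_j^\tau\psi-P_j^\tau\vp$. For $0<\tau\le\sigma$ there are $\beta\in(0,1]$ and $k\ge2$, depending only on $p$ and $\sigma/\tau$, such that
$$
d_\tau\le d_\sigma\qquad\mbox{and}\qquad\beta\,d_\sigma^{\,k}\le(P_j^\sigma\psi)^{k-1}d_\tau\qquad\mbox{in }D_j .
$$
\end{lemma}

\begin{proof}
We have $\La d_\tau=V_\tau d_\tau$, where
$$
V_\tau=p\tau^{-p}\int_0^1\big((1-s)P_j^\tau\vp+sP_j^\tau\psi\big)^{p-1}ds .
$$
By \eqref{scale}, $V_\sigma\le V_\tau$. Since $d_\tau=d_\sigma\ge0$ on $\p D_j$, the maximum principle gives $d_\tau\le d_\sigma$.

Let $F=P_j^\sigma\psi$. If $F\equiv0$ there is nothing more to prove, so let $F>0$. Put
$$
\rho=d_\sigma/F\in[0,1],\qquad\omega=F\rho^k,\qquad c_p=\min(1,p-1).
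$$
Then $\La F\le\sigma^{-p}F^p$. Since $1-(1-\rho)^{p-1}\ge c_p\rho$, we also have
$$
\La d_\sigma=\sigma^{-p}F^p\big(1-(1-\rho)^p\big)\ge\sigma^{-p}F^p\rho\big(1+c_p(1-\rho)\big).
$$
Hence, almost everywhere,
\begin{align}
\La\omega&=k\rho^{k-1}\La d_\sigma-(k-1)\rho^k\La F+k(k-1)F\rho^{k-2}|\nabla\rho|^2\notag\\
&\ge\sigma^{-p}F^{p-1}\omega\,\big(1+kc_p(1-\rho)\big).\label{omega}
\end{align}
Let $g=P_j^\tau\vp$. Then $g\le P_j^\sigma\vp=(1-\rho)F$ and $\omega\le F$, so
\begin{equation}\label{omega2}
(g+\beta\omega)^p-g^p\le p(1-\rho+\beta)^{p-1}F^{p-1}\beta\omega .
\end{equation}
Put $M=p(\sigma/\tau)^p$. Choose $\beta\in(0,1]$ with $M(2\beta)^{p-1}\le1$, and then $k\ge2$ with $kc_p\beta\ge2^{p-1}M$. Treating the cases $1-\rho\le\beta$ and $1-\rho>\beta$ separately, we get
$$
M(1-\rho+\beta)^{p-1}\le1+kc_p(1-\rho).
$$
By \eqref{omega} and \eqref{omega2}, $g+\beta\omega$ is therefore a subsolution of \eqref{restau}. Since $\beta\omega\le d_\sigma$, its boundary values do not exceed $\psi$. Thus $g+\beta\omega\le P_j^\tau\psi$, which is the second inequality.
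\end{proof}

\begin{lemma}\label{lem-trace}
Let $\sigma>0$.
\begin{enumerate}[(a)]
\item If $f\in\cE(u_0)$, then $P_j^\tau R_\sigma f\to R_\tau f$ for every $\tau>0$. In particular $P_jR_\sigma f\to f$.
\item If $Y$ is a subsolution of \eqref{restau} in $\Omega$ for the parameter $\sigma$, then there is $y\in\cE(u_0)$ such that $P_j^\tau Y\to R_\tau y$ for every $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two continuous functions $\vp,\psi\ge0$ on $\Omega$ equivalent if $P_j^\tau\vp-P_j^\tau\psi\to0$ for every $\tau$. If one of them lies below the other, it is enough to check this for a single $\tau$, by Lemma \ref{lem-key} and the local bounds.

Let $\vp$ be a subsolution or a supersolution for some parameter $\sigma$, and let $g=\lim_jP_j^\sigma\vp$. Then $\vp$ and $g$ are ordered and $P_j^\sigma g=g$, so they are equivalent. The choice $\vp=f$ gives (a). The choice $\vp=Y$ shows that $Y$ is equivalent to a solution $g$ for the parameter $\sigma$. This $g$ is a subsolution or a supersolution for the parameter $1$, and so it is equivalent to some $y\in\cE(u_0)$. This gives (b).
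\end{proof}

\noindent{\it Proof of Theorem \ref{thm-hom}:}
Clearly $\pi$ is nondecreasing, so $\pi f\ge h_*$. Suppose that $h:=\pi f\le\pi\tilde f$. Since $h\le\tilde f$, Kato's inequality and \eqref{convex} show that $h+(f-\tilde f)_+$ is a subsolution of \eqref{hom}. It lies below $f$, and hence below $\pi f=h$. So $f\le\tilde f$. Thus $\pi$ is injective and its inverse is nondecreasing.

Now let $h\in\cE(0)$ with $h\ge h_*$, and let $f$ be the smallest element of $\cE(u_0)$ above $h$. By \eqref{convex}, $f_*+h-h_*$ is a supersolution of \eqref{res}. It lies above $h$, so $f\le f_*+h-h_*$. By \eqref{convex} again, $h_*+(\pi f-h)$ is a subsolution of \eqref{hom}. It lies below $f_*$, and hence below $h_*$. Therefore $\pi f=h$. We have also shown that
\begin{equation}\label{inverse}
\pi^{-1}h\mbox{ is the smallest element of $\cE(u_0)$ above $h$.}
\end{equation}
An order isomorphism preserves suprema of increasing sequences, so $f$ is a path if and only if $\pi f$ is one. The assertion on \eqref{cauchy} is then a restatement of Theorem \ref{thm-main}(b), whose proof below does not use the present theorem. Finally, if $Gu_0$ is finite, then $h_*\le f_*\le Gu_0$. A nonnegative subharmonic function below a potential is zero.\qed

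\section{Classification of singular solutions}\label{sec-class}

If $u$ solves \eqref{cauchy}, then $W$ is continuous on $\Omega\times[0,T)$, $W(0)=0$, and $\La W(t)=u(\cdot,t)-u_0$ for every $t>0$. That is,
\begin{equation}\label{Weq}
(W_t)^p=\La W+u_0 .
\end{equation}

\subsection{Elliptic bounds}

Let $w$ be continuous on $\overline D_j\times[t_0,t_1]$, with $w_t$ continuous and nonnegative on $D_j\times(t_0,t_1]$. We call $w$ a subsolution of \eqref{Weq} if $(w_t)^p\le\La w+u_0$ in the sense of distributions in $D_j$ for each $t\in(t_0,t_1]$. Supersolutions are defined by the opposite inequality.

\begin{lemma}\label{lem-cp}
Let $w$ be a subsolution and $\bar w$ a supersolution of \eqref{Weq} in $D_j\times(t_0,t_1]$. If $w\le\bar w$ on the parabolic boundary, then $w\le\bar w$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, for small $\ve>0$, the function $w-\bar w-\ve(t-t_0)$ has a positive maximum at a point $(x_*,t_*)\in D_j\times(t_0,t_1]$. There $w_t\ge\bar w_t+\ve$. By continuity,
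$$
\La(w-\bar w)(\cdot,t_*)\ge(w_t)^p-(\bar w_t)^p\ge c>0
$$
near $x_*$. This is impossible at an interior maximum.
\end{proof}

\begin{lemma}\label{lem-sandwich}
Let $W$ be a subsolution and a supersolution of \eqref{Weq} in $D_j\times(0,T']$, with $W(0)=0$. Then, for $\tau>0$ and all times in $(0,T']$ that occur,
$$
P_j^\tau W(s)\le W(s+q\tau)\qquad\mbox{and}\qquad W(s)\le\Big(1+\frac s{q\tau}\Big)^qP_j^\tau W(s).
$$
\end{lemma}

\begin{proof}
Let $g=P_j^\tau W(s)$ and $a(t)=((t-c)/(q\tau))^q$ for $t\ge c$. Then $(a')^p=\tau^{-p}a$, and so
$$
\La(ag)+u_0-(a'g)^p=(1-a)u_0 .
$$
Take first $c=s$. On $[s,s+q\tau]$ the function $a$ increases from $0$ to $1$. So $ag$ is a subsolution, and it lies below $W$ on the parabolic boundary because $W$ is nondecreasing in time. Take next $c=-q\tau$. On $[0,s]$ we have $a\ge1$. So $ag$ is a supersolution, and it lies above $W$ on the parabolic boundary. Both inequalities follow from Lemma \ref{lem-cp}.
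\end{proof}

We say that a solution $u$ of \eqref{cauchy} is \emph{associated} with a path $f$ in $\cE(u_0)$ if, for all $\tau>0$ and $s,t\in(0,T)$,
\begin{align}
R_\tau f(s)&\le W(t)&&\mbox{whenever }s+q\tau<t,\label{low}\\
W(s)&\le\Big(1+\frac s{q\tau}\Big)^qR_\tau f(t)&&\mbox{whenever }s<t.\label{up}
\end{align}

\begin{lemma}\label{lem-assoc}
Every solution of \eqref{cauchy} is associated with some path.
\end{lemma}

\begin{proof}
Let $0<s<t<T$ and $0<\ve<1$. Let $\kappa=\ve/s$ on $(0,s)$ and $\kappa=(1-\ve)/(t-s)$ on $[s,t)$, and put $Y=\int_0^t\kappa(r)W(r)\,dr$. Since $\kappa$ has integral one,
$$
(1-\ve)W(s)\le Y\le W(t).
$$
By \eqref{Weq} and H\"older's inequality,
$$
\La Y+u_0=\int_0^t\kappa(r)u(\cdot,r)\,dr\ge(\min\kappa)\,t^{1-p}W(t)^p\ge(\min\kappa)\,t^{1-p}Y^p .
$$
So Lemma \ref{lem-trace}(b) applies to $Y$. With \eqref{scale2}, it gives $y\in\cE(u_0)$ such that
\begin{equation}\label{between}
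(1-\ve)\limsup_jP_j^\tau W(s)\le R_\tau y\le\liminf_jP_j^\tau W(t)\qquad\forall\tau>0 .
\end{equation}

Let $\underline f(t)$ and $\overline f(t)$ be the lower and upper limits of $P_jW(t)$. Taking $\tau=1$ and letting $\ve\to0$, we get $\overline f(s)\le\underline f(t)$ for $s<t$. Define $f(t)=\sup_{s<t}\overline f(s)$. This is nondecreasing and left-continuous in $t$. If $s_i$ increases strictly to $t$ and $g_i\in\cE(u_0)$ is a subsequential limit of $P_jW(s_i)$, then $g_i$ increases to $f(t)$. Hence $f$ is a path in $\cE(u_0)$.

Given $s<t$, apply \eqref{between} to $s$ and some $t'\in(s,t)$. The case $\tau=1$ gives $(1-\ve)f(s)\le y\le f(t)$. By \eqref{scale2}, $(1-\ve)R_\tau f(s)\le R_\tau y\le R_\tau f(t)$ for every $\tau$. Inserting this in \eqref{between} and letting $\ve\to0$, we obtain
$$
\limsup_jP_j^\tau W(s)\le R_\tau f(t),\qquad R_\tau f(s)\le\liminf_jP_j^\tau W(t)\qquad\forall s<t .
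$$
The first inequality and Lemma \ref{lem-sandwich} give \eqref{up}. The second, with $t-q\tau$ in place of $t$, and Lemma \ref{lem-sandwich} give \eqref{low}.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem-unique}
Let $u$, $\tilde u$ be solutions with initial values $u_0\le\tilde u_0$, associated with paths $f$ in $\cE(u_0)$ and $\tilde f$ in $\cE(\tilde u_0)$ respectively. If $f\le\tilde f$ on $(0,T)$, then $W\le\widetilde W$.
\end{lemma}

\begin{proof}
In this proof $P_j^\tau$ and $R_\tau$ refer to $u_0$. They are monotone in the source and in the boundary data, so \eqref{low} for $\tilde u$ implies
\begin{equation}\label{lowtilde}
R_\tau f(s)\le\widetilde W(t)\qquad\mbox{whenever }s+q\tau<t .
\end{equation}
Fix $T'<T$ and $\ve>0$ with $T'+5\ve<T$, and put
$$
Z(x,t)=(1+\ve+\ve t)\,\widetilde W(x,t+4\ve).
$$
The factor $a=1+\ve+\ve t$ is increasing and larger than one. Hence
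\begin{equation}\label{Zsuper}
\La Z+u_0\le a\,\tilde u(\cdot,t+4\ve)\le(Z_t)^p\qquad\mbox{and}\qquad Z_t\ge\ve\widetilde W(t+4\ve).
\end{equation}
Suppose that $W(t_0)\le Z(t_0)$ in $\Omega$ for some $t_0\in[0,T']$. We claim that $W\le Z$ in $\Omega\times I$, where $I=[t_0,t_0+\ve]$.

Let $\tau=\ve/q$, and choose $\sigma\ge\tau$ so large that $(1+(t_0+\ve)/(q\sigma))^q\le1+\ve$. Put
$$
g=R_\tau f(t_0+2\ve),\qquad\bar g=R_\sigma f(t_0+2\ve).
$$
By \eqref{scale2}, $g\le\bar g\le(\sigma/\tau)^qg$. By \eqref{up}, \eqref{lowtilde} and \eqref{Zsuper},
\begin{equation}\label{three}
W\le(1+\ve)\bar g,\qquad Z\ge(1+\ve)g,\qquad Z_t\ge\ve g\qquad\mbox{in }\Omega\times I .
\end{equation}
Let $\Psi_j=P_j^\tau\bar g-g$. Since $\bar g$ is a supersolution for the parameter $\tau$, we have $0\le\Psi_j\le\bar g-g$ in $D_j$, and $\Psi_j=\bar g-g$ on $\p D_j$. By Lemma \ref{lem-trace}(a), $\Psi_j\to0$ locally uniformly. Moreover
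$$
\La\Psi_j=\tau^{-p}\big((g+\Psi_j)^p-g^p\big)\le p\tau^{-p}\bar g^{\,p-1}\Psi_j\le C_1g^{p-1}\Psi_j,
$$
where $C_1$ does not depend on $j$. Let $L=C_1/(p\ve^{p-1})$, $\gamma(t)=(1+\ve)e^{L(t-t_0)}$, and $B=Z+\gamma\Psi_j$. By convexity, \eqref{Zsuper} and \eqref{three},
$$
(B_t)^p\ge(Z_t)^p+p(Z_t)^{p-1}L\gamma\Psi_j\ge\La Z+u_0+C_1g^{p-1}\gamma\Psi_j\ge\La B+u_0 .
$$
So $B$ is a supersolution in $D_j\times(t_0,t_0+\ve]$. It lies above $W$ at time $t_0$ by assumption, and on $\p D_j\times I$ by \eqref{three}. By Lemma \ref{lem-cp}, $W\le Z+\gamma\Psi_j$ in $D_j\times I$. Letting $j\to\infty$ proves the claim.

Since $W(0)=0\le Z(0)$, finitely many applications of the claim give $W\le Z$ in $\Omega\times[0,T']$. We conclude by letting $\ve\to0$ and then $T'\to T$.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{lem-exist}
Every path $f$ in $\cE(u_0)$ has an associated solution which satisfies in addition
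\begin{equation}\label{up2}
W(t)\le\Big(1+\frac t{q\tau}\Big)^qR_\tau f(t)\qquad\forall\tau>0,\ t\in(0,T),
\end{equation}
and, whenever $\overline B_{2r}(x_0)\subset\Omega$,
\begin{equation}\label{sup}
u(x,t)\le C(n,m)\big(\|u_0\|_{L^\infty(B_{2r}(x_0))}+(t/r^2)^q\big)\qquad\forall x\in B_{r/2}(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Set $f(t)=0$ for $t\le0$. Let $f_j(t)=\int f(t-s)\eta_j(s)\,ds$, where $\eta_j\ge0$ is smooth, has integral one and is supported in $(0,1/j)$. Then $f_j(0)=0$, $\p_tf_j$ is continuous and nonnegative, and
$$
f(t-1/j)\le f_j(t)\le f(t).
$$
Let $T_j<T$ increase to $T$. We first solve \eqref{fde} in $D_j\times(0,T_j]$ with initial value $u_0$ and with $u^m=\p_tf_j$ on $\p D_j$.

To do so, approximate the data by smooth, positive, uniformly bounded and compatible data. For $u_0$ we use mollifications plus constants tending to zero, and the lateral data are to converge locally uniformly for $t>0$. The approximate problems have positive classical solutions \cite{LSU}, which are uniformly bounded by the maximum principle. With $b$ as in \eqref{KO}, the functions $((t+c)/q)^qb^p$, $c>0$, are supersolutions of \eqref{fde}. Comparison with them gives \eqref{sup} for balls in $D_j$, up to an error which tends to zero. Uniformly bounded solutions of \eqref{fde} are equicontinuous on compact subsets \cite{Sa}, \cite{DGV}. So a subsequence converges to a bounded continuous solution $u_j$ which satisfies \eqref{sup}.

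The time integrals $W$ of the approximate solutions have uniformly bounded Laplacians, and their boundary values converge uniformly to $f_j$. By Green's representation formula, $W_j$ is continuous on $\overline D_j\times[0,T_j]$, satisfies \eqref{Weq}, and equals $f_j$ on $\p D_j$. If $s+q\tau<t$ and $j$ is large, Lemma \ref{lem-sandwich} gives
$$
P_j^\tau f(s)\le P_j^\tau f_j(t-q\tau)\le W_j(t)\le\Big(1+\frac t{q\tau}\Big)^qP_j^\tau f(t),
$$
and the last inequality holds for every $\tau$. By \eqref{sup} and equicontinuity, a subsequence of $u_j$ converges locally uniformly in $\Omega\times(0,T)$ to a function $u$. It satisfies \eqref{sup} and \eqref{Weq}, so it solves \eqref{cauchy}. In the limit we obtain \eqref{low} and \eqref{up2}, and \eqref{up2} implies \eqref{up}.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm-main}:}
By Lemmas \ref{lem-unique} and \ref{lem-exist}, each path has exactly one associated solution, and this solution satisfies \eqref{up2}. By Lemma \ref{lem-assoc}, every solution arises in this way. Let $u$ be associated with $f$, and let $s<t$. We use \eqref{low} with a small parameter, \eqref{up2}, \eqref{scale2} and Lemma \ref{lem-trace}(a) to get
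$$
f(s)\le\liminf_jP_jW(t)\le\limsup_jP_jW(t)\le\Big(1+\frac t{q\tau}\Big)^qf(t)\qquad\forall\tau>0 .
$$
Letting $s\to t$ and $\tau\to\infty$ gives \eqref{trace}. In particular $u$ determines $f$, which proves (b). The limit \eqref{trace} exists for every exhaustion, and any two exhaustions have subsequences which can be interlaced to form a third. So the limit does not depend on the exhaustion, and (a) holds. In (c), one implication is Lemma \ref{lem-unique} and the other follows from \eqref{trace}.\qed

\begin{remark}\label{rmk-compact}\rm
The proof shows that every solution is one of those constructed in Lemma \ref{lem-exist}. Thus every solution satisfies \eqref{low}, \eqref{up2} and \eqref{sup}, and has an interior modulus of continuity controlled by \eqref{sup}. Consider a sequence of solutions whose initial values are locally uniformly bounded and converge almost everywhere. It follows that a subsequence converges locally uniformly in $\Omega\times(0,T)$ to a solution with the limiting initial value.
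\end{remark}

\section{Measure data and asymptotic behavior of singular solutions}\label{sec-asym}

\subsection{Approximation by measure data}

In this subsection we assume (A) or (B). Let $G_j$ be the Green operator of $D_j$, and let $\Pi_j\vp$ be the harmonic function in $D_j$ which equals $\vp$ on $\p D_j$. Recall that $\Pi_jw\to0$ if $w$ is a finite Green potential in $\Omega$.

Following \cite{DyK}, we call $h\in\cE(0)$ \emph{moderate} if it has a harmonic majorant. Since $h+G_j(h^p)=\Pi_jh$, its least harmonic majorant is then
$$
H=\lim_j\Pi_jh=h+G(h^p).
$$
For two moderate solutions, $H_1\le H_2$ implies $h_1\le h_2$, because $(h_1-h_2)_+$ is subharmonic and lies below $G(h_2^p)$. If a subsolution of \eqref{hom} has a harmonic majorant, then the smallest solution above it is moderate. Applying this to the maximum of two solutions, we see that the moderate solutions below a given $h\in\cE(0)$ form an upward directed family. Their supremum is therefore the limit of an increasing sequence of them, and belongs to $\cE(0)$.

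\begin{lemma}\label{lem-moderate}
Let $u_0$ be bounded with compact support in $\Omega$. Let $u$ be a solution of \eqref{cauchy} with trace $f$, and suppose that each $h(t)=\pi f(t)$ is moderate, with least harmonic majorant $H(t)$. Then
$$
W(t)=H(t)+Gu_0-G\big(u(\cdot,t)\big)\qquad\forall t\in(0,T).
$$
\end{lemma}

\begin{proof}
The function $h(t)+Gu_0$ is a supersolution of \eqref{res}. So \eqref{inverse} gives $h(t)\le f(t)\le h(t)+Gu_0$, and hence $\Pi_jf(t)\to H(t)$. Consider the identity
$$
P_j^\tau f(t)=\Pi_jf(t)+G_ju_0-\tau^{-p}G_j\big((P_j^\tau f(t))^p\big).
$$
The case $\tau=1$ shows that $G(f(t)^p)$ is finite. For general $\tau$ we have $P_j^\tau f(t)\le\max(1,\tau^q)f(t)$ by \eqref{scale}. By dominated convergence, $R_\tau f(t)-H(t)$ is a difference of two finite potentials. Thus $\Pi_jR_\tau f(t)\to H(t)$. By \eqref{low} and \eqref{up2}, for $s<t$ and $\tau>0$,
$$
H(s)\le\liminf_j\Pi_jW(t)\le\limsup_j\Pi_jW(t)\le\Big(1+\frac t{q\tau}\Big)^qH(t).
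$$
By monotone convergence, $H(s)=h(s)+G(h(s)^p)$ increases to $H(t)$ as $s\uparrow t$. Hence $\Pi_jW(t)\to H(t)$. The lemma follows on letting $j\to\infty$ in $W(t)=\Pi_jW(t)+G_ju_0-G_j(u(\cdot,t))$.
\end{proof}

We now turn to the elliptic problem in case (B). Here $K$ has Lebesgue measure zero, $\Omega$ is connected, and $G$ is the Newtonian kernel. Let $\nu\ge0$ be a finite measure on $K$ with $G\nu\in L^p_{\loc}(\R^n)$. Then $G((G\nu)^p)$ is finite in $\Omega$. By dominated convergence, the largest solution $h_\nu$ of \eqref{hom} below $G\nu$ satisfies $h_\nu+G(h_\nu^p)=G\nu$.

For a compact set $F\subset\R^n$ let $U_F$ be the largest solution of \eqref{hom} in $\R^n\setminus F$. It dominates all locally bounded subsolutions in $\R^n\setminus F$. It is monotone and subadditive in $F$, and continuous along decreasing sequences of compact sets. By \eqref{KO}, $U_F\le C\dist(\cdot,F)^{-2/(p-1)}$. We will use two results of Marcus and V\'eron \cite{MV3} for $p\ge\frac n{n-2}$, which build on the estimates of D. Labutin \cite{La}. For compact $F\subset K$,
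\begin{equation}\label{MVa}
U_F=\sup\big\{h_\nu:\ \nu\mbox{ is carried by }F,\ G\nu\in L^p_{\loc}(\R^n)\big\}\quad\mbox{in }\Omega .
\end{equation}
For every compact $F\subset\{y:r\le|y-x|\le R\}$ with $r>0$,
\begin{equation}\label{MVb}
U_F(x)\le C(n,p,r,R)\,C_{2,q}(F).
\end{equation}

\begin{prop}\label{prop-polar}
In case (B), every $h\in\cE(0)$ is the limit of an increasing sequence of moderate solutions.
\end{prop}

\begin{proof}
We may assume $h>0$. Let $h_0$ be the supremum of the moderate solutions below $h$. We must show that $h=h_0$. As in \cite{DyK} and \cite{Ma}, we use the linear operator $-\La+V$ with $V=h^{p-1}$. Let $G_V$ be its minimal Green function in $\Omega$. Fix $x_0\in\Omega$ and put $\psi=G_V(x_0,\cdot)$. Let $\psi_j$ be the corresponding Green function of $D_j$, extended by zero, so that $\psi_j$ increases to $\psi$.

\smallskip
\noindent{\it Step 1: the singular set.} Let $\Phi(s)=s^q$ for $0\le s\le1$ and $\Phi(s)=1+q(s-1)$ for $s\ge1$. Since $\Phi$ is convex and $\Phi(0)=\Phi'(0)=0$,
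$$
\La\Phi(\psi_j)\ge V\psi_j\Phi'(\psi_j)-q\delta_{x_0}\quad\mbox{in }\Omega .
$$
Both sides have compact support, so we may test against $h$. Using $\La h=Vh=h^p$ and $s\Phi'(s)-\Phi(s)=(q-1)\min(s,1)^q$, and letting $j\to\infty$, we obtain
$$
\int_\Omega h^p\min(\psi,1)^q\,dx\le p\,h(x_0).
$$
Now $(V\psi)^q=h^p\psi^q$ and $\psi\le G(x_0,\cdot)$. Hence $V\psi$ belongs to $L^q$ in a neighborhood of $K$. We extend $\psi$ to $K$ by the identity
\begin{equation}\label{psi}
\psi=G(x_0,\cdot)-G(V\psi),
\end{equation}
which holds in $\Omega$. Then $\psi$ is $C_{2,q}$-quasicontinuous near $K$ \cite[Section 6.1]{AH}. That is, it is continuous when restricted to the complement of suitable open sets of arbitrarily small capacity. At each point of $K$ it is the limit of its averages over small balls, so $\psi\ge0$ on $K$. Put
$$
S=\{y\in K:\psi(y)=0\}.
$$
By Harnack's inequality the functions $\psi$ for two different poles are comparable near $K$, so $S$ does not depend on $x_0$. Let
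$$
e=\sup\big\{h_\nu:\ \nu\mbox{ is carried by }S,\ G\nu\in L^p_{\loc}(\R^n)\big\}.
$$
These measures form a convex cone. So $e\in\cE(0)$, and $e$ is the limit of an increasing sequence $h_{\nu_k}$ with $\nu_k$ in this cone.

\smallskip
\noindent{\it Step 2: $e\le h_0$.} Let $\nu$ belong to the cone, and let $w=(h_\nu-h)_+$. Then $\La w\ge Vw$ and $w\le G\nu$. We compare $w$ with the solution of $\La z=Vz$ in $D_j$ which equals $G\nu$ on $\p D_j$, and get
$$
w(x_0)\le G\nu(x_0)-\int\psi_jV\,G\nu\,dx .
$$
By \eqref{psi} and Fubini's theorem, the right side tends to $\int\psi\,d\nu=0$. Since $x_0$ is arbitrary, $h_\nu\le h$. Hence $e\le h_0$.

\smallskip
\noindent{\it Step 3: $h\le h_0+e$.} Let $K'$ be a compact neighborhood of $K$ with $x_0\notin K'$, and let $\delta>0$. Choose an open set $O$ with $C_{2,q}(O)<\delta$ such that $\psi$ is continuous on $K'\setminus O$. Then $F=S\setminus O$ is compact, and $U_F\le e$ by \eqref{MVa}. Choose a compact neighborhood $N\subset K'$ of $F$ with $U_N(x_0)\le e(x_0)+\delta$. By compactness there is $\ve>0$ such that $K_\ve:=\{\dist(\cdot,K)\le\ve\}$ lies in $K'$ and
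\begin{equation}\label{nbhd}
\{y\in K_\ve\setminus O:\ \psi(y)\le\ve\}\subset\operatorname{int}N .
\end{equation}

The balayage of $h$ on $\overline D_j$ with respect to $-\La+V$ is a potential $G_V\ld_j$, where $\ld_j\ge0$ is a measure on $\p D_j$. It lies below $h$ in $\Omega$ and equals $h$ in $D_j$. In particular $\int\psi\,d\ld_j=h(x_0)$ for large $j$. Let $\ld_j'$ be the restriction of $\ld_j$ to $\{\psi\ge\ve\}$, and let $\ld_j''=\ld_j-\ld_j'$.

The measures $\ld_j'$ have mass at most $h(x_0)/\ve$. Their supports are uniformly bounded and leave every compact subset of $\Omega$. So along a subsequence $\ld_j'$ converges weakly to a measure $\ld'$ on $K$, and $G_V\ld_j'$ converges locally uniformly to a function $g\le\min(h,G\ld')$. Since $\La g=Vg\ge g^p$, the smallest solution above $g$ is moderate and lies below $h$. Thus $g\le h_0$.

The measure $\ld_j''$ is carried by the compact set $F_j=\p D_j\cap\{\psi\le\ve\}$. Since $G_V\ld_j''\le h$, this potential is a subsolution of \eqref{hom} in $\Omega\setminus F_j$. It is bounded near $K$, and $K$ has zero Newtonian capacity. So it extends across $K$ as a subharmonic function, and hence as a subsolution. Therefore $G_V\ld_j''\le U_{F_j}$. For large $j$ we have $\p D_j\subset K_\ve\cup\{|y-x_0|\ge1/\delta\}$. By \eqref{nbhd}, $F_j$ is then covered by three compact sets: $N$, a subset of $O\cap K'$, and a subset of $\{|y-x_0|\ge1/\delta\}$. By subadditivity and \eqref{MVb},
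$$
G_V\ld_j''(x_0)\le e(x_0)+C\big(\delta+\delta^{2/(p-1)}\big),
$$
where $C$ does not depend on $j$ or $\delta$. Since $h(x_0)=G_V\ld_j'(x_0)+G_V\ld_j''(x_0)$, letting $j\to\infty$ along the subsequence and then $\delta\to0$ gives $h(x_0)\le h_0(x_0)+e(x_0)$.

\smallskip
\noindent{\it Step 4: conclusion.} By Step 2 and \eqref{convex}, $w=e+(h-h_0)$ is a subsolution of \eqref{hom}. By Step 3, $w\le2e$. Let $g_j$ be the solution of \eqref{hom} in $D_j$ which equals $2h_{\nu_k}$ on $\p D_j$, and let $c=e-h_{\nu_k}\ge0$. Since $g_j\ge h_{\nu_k}$, convexity gives
$$
(g_j+2c)^p-g_j^p\ge2\big((h_{\nu_k}+c)^p-h_{\nu_k}^p\big)=2\La c .
$$
So $g_j+2c$ is a supersolution with boundary values $2e$, and hence $w\le g_j+2c$. The limit of $g_j$ is a solution below $2G\nu_k$, so it is at most $h_{2\nu_k}\le e$. Thus $w\le e+2(e-h_{\nu_k})$. Letting $k\to\infty$ we get $w\le e$, that is, $h=h_0$.
\end{proof}

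\noindent{\it Proof of Theorem \ref{thm-measure}:}
Every element of $\cE(0)$ is the limit of an increasing sequence of moderate solutions. In case (B) this is Proposition \ref{prop-polar}. In case (A) it is proved in \cite{MV1} for $p<\frac{n+1}{n-1}$, and in \cite{Ma} for all other $p$.

Let $f$ be the trace of $u$, let $h=\pi f$, and let $\{t_i\}$ be dense in $(0,T)$. Choose moderate solutions $h_{i,k}$ which increase to $h(t_i)$ as $k\to\infty$. Let $h_k(t)$ be the smallest element of $\cE(0)$ above all the $h_{i,k}$ with $i\le k$ and $t_i<t$. Then $h_k$ is a path of moderate solutions which takes finitely many values. By the left-continuity of $h$, $h_k(t)$ increases to $h(t)$. By Theorems \ref{thm-main} and \ref{thm-hom} there is a solution $u_k$ with initial value $u_0\chi_{D_k}$ whose trace $f_k$ satisfies $\pi f_k=h_k$.

Let $H_k(t)$ be the least harmonic majorant of $h_k(t)$. It vanishes for small $t$ and has finitely many jumps, each of which is a nonnegative harmonic function. In case (A) each jump is the Poisson integral of a finite measure on $\p\Omega$. In case (B) it extends to a superharmonic function on $\R^n$, so it is the sum of a constant and the Newtonian potential of a finite measure on $K$. The constant is zero, because the spherical means of $H_k(t)=h_k(t)+G(h_k(t)^p)$ tend to zero at infinity. Placing these measures at the jump times defines a finite measure $\nu_k$, and Lemma \ref{lem-moderate} gives \eqref{measure} for $u_k$.

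By \eqref{inverse}, $f_k\le f_{k+1}\le f$. So $W_k\le W_{k+1}\le W$ by Theorem \ref{thm-main}(c). By Remark \ref{rmk-compact}, any subsequence of $u_k$ has a further subsequence converging to a solution $u_\infty$ of \eqref{cauchy}, and $W_k\le W_\infty\le W$. The trace of $u_\infty$ satisfies $h_k\le f_k\le f_\infty\le f$, and hence $h\le f_\infty\le f$. By \eqref{inverse}, $f_\infty=f$. Therefore $u_\infty=u$.\qed

\subsection{Large time asymptotics}

We return to an arbitrary domain.

\smallskip
\noindent{\it Proof of Theorem \ref{thm-large}:}
Put $g_\tau=\tau^{-q}R_\tau f(s)$. By \eqref{scale2}, $g_\tau$ is nonincreasing in $\tau$, and it solves $\La g_\tau=g_\tau^p-\tau^{-q}u_0$. Hence it decreases locally uniformly to some $h_\infty\in\cE(0)$ as $\tau\to\infty$.

Let $0<\delta<1$. For large $t$ we may take $\tau=(1-\delta)t/q$ in \eqref{low}, which gives
$$
t^{-q}W(t)\ge\Big(\frac{1-\delta}q\Big)^qh_\infty .
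$$
Next let $\tau=\delta t$ and $\ld=\Lambda(t)^{1/q}$. By \eqref{scale}, $R_\tau f(t)\le\ld^qR_{\tau/\ld}f(s)=\tau^qg_{\tau/\ld}$. So \eqref{up2} gives
$$
t^{-q}W(t)\le\Big(\delta+\frac1q\Big)^qg_{\tau/\ld}.
$$
By hypothesis $\tau/\ld\to\infty$ as $t\to\infty$. Since $\delta$ is arbitrary, $t^{-q}W(t)\to q^{-q}h_\infty$.

For $\mu\ge1$ the function $\mu^{-q}u(x,\mu t)$ is a solution with initial value $\mu^{-q}u_0$, and its time integral is $\mu^{-q}W(x,\mu t)$. By Remark \ref{rmk-compact} these solutions are relatively compact. Any limit as $\mu\to\infty$ has time integral $(t/q)^qh_\infty$, so it equals $(t/q)^qh_\infty^p$. The theorem follows on taking $t=1$.\qed

\begin{remark}\rm
\begin{enumerate}[(a)]
\item The condition $\Lambda(t)=o(t^q)$ cannot be weakened to $\Lambda(t)=O(t^q)$. Let $u_0=0$, let $h\ne0$ be moderate, and let $u=(t/q)^qh^p$. Then $f(q)=h$ and $f(t)\le(t/q)^qf(q)$ for $t\ge q$. But $h_\infty=0$, since every $R_\tau h$ lies below a fixed harmonic function.
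\item Every continuous nonnegative solution of \eqref{fde} in $\Omega\times(0,T)$ is covered by Theorem \ref{thm-main} on $(t_0,T)$ for each $t_0>0$. We have not treated initial values which are measures, or which are unbounded on compact subsets of $\Omega$.
\end{enumerate}
\end{remark}

\end{document}
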